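\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{asm}[thm]{Assumption}
\numberwithin{equation}{section}

\title{\bf Sharp Bernstein-type inequalities for Markov processes under resolvent bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\def\R{\mathbb R}\def\C{\mathbb C}\def\E{\mathbb E}\def\P{\mathbb P}
\def\L{\mathcal L}\def\V{\mathrm V}\def\e{\mathrm e}\def\d{\mathrm d}\def\i{\mathrm i}
\def\<{\langle}\def\>{\rangle}\def\1{\mathbf 1}\def\ep{\varepsilon}
\def\Re{\operatorname{Re}}
\def\sF{\mathsf F}\def\sH{\mathsf H}\def\sn{\mathsf n}\def\sd{\mathsf d}

\maketitle

\begin{abstract}
We prove Bernstein-type inequalities with optimal exponents for additive functionals of a Markov process whose resolvent is bounded from the dual of a Banach space into that space. The exponential moment bound holds on the largest possible range of the parameter and is optimal up to an absolute factor, which cannot be taken equal to one. Initial densities in $L^2$ cause no loss in the exponent, and for densities in $L^p$ with $p<2$ we find the best factor in front of it. This sharpens all three assertions of a recent theorem of Zhu, under a weaker hypothesis: at time $t$, the resolvent $(s-\L)^{-1}$ is needed only for $s\ge1/t$, so no gap of any kind is assumed. The proof uses a reflection identity, resolvent estimates for observables whose sign alternates in time, and a square function estimate for the Feynman--Kac semigroup.
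\end{abstract}

\section{Introduction and Main Results}

Throughout, $(X_t)_{t\ge0}$ is a conservative, jointly measurable Markov process with a Polish state space $E$ and an invariant probability measure $\mu$. Its semigroup is assumed to be strongly continuous on $L^2(\mu)$, with generator $\L$. We denote by $\P^\nu$ the law of the process started from $\nu$, by $\|\cdot\|_p$ the norm of $L^p(\mu)$, and by $L^2_0(\mu)$ the space of centered functions in $L^2(\mu)$. We write $\<g,h\>:=\mu(gh)$. Given a bounded measurable $f$ with $\mu(f)=0$, we study
\[
S_t:=\int_0^t f(X_r)\,\d r .
\]
For $v>0$, $b\ge0$, $b|\theta|<1$ and $\delta>0$, consider the pair of Legendre transforms
\[
\psi(\theta):=\frac{v|\theta|^2}{1-b|\theta|},\qquad
I(\delta):=\frac{\delta^2}{(\sqrt v+\sqrt{v+b\delta})^2}\ \ge\ \frac{\delta^2}{4v+2b\delta}.
\]
The model for our results is the inequality
\begin{equation}\label{eq:model}
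\P^\nu(S_t\ge t\delta)\le\Big\|\frac{\d\nu}{\d\mu}\Big\|_2\,\e^{-tI(\delta)} .
\end{equation}

For reversible processes with a spectral gap, Lezaud \cite{L01} proved \eqref{eq:model} with $2v$ equal to the asymptotic variance. Starting from an inequality of Wu \cite{Wu}, Gao, Guillin and Wu \cite{GGW} showed that $b$ may be any constant such that $\mu(fu^2)\le b\<-\L u,u\>$ for centered $u$. Without reversibility, Wu's inequality sees only the symmetric part of $\L$. Bounds that benefit from the antisymmetric part were obtained for hypocoercive processes in \cite{BR,M22}, and by Dinwoodie \cite{Din} and Huang and Li \cite{HL} under the iterated Poincar\'e inequality $\|\L u\|_2\ge\eta\|u-\mu(u)\|_2$. The relation of the latter condition to the variance of time averages is described in \cite{Ch,Xu}.

The work closest to ours is that of Zhu \cite{Zhu}. Let $\V$ be a Banach space embedded continuously and densely in $L^2_0(\mu)$. For $g\in L^2_0(\mu)$ put $R_sg:=(s-\L)^{-1}g$ and
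\[
\|g\|_{\V^*}:=\sup_{\|u\|_\V\le1}|\mu(gu)|,\qquad
\alpha_\V(f):=\|f\|_{\V^*},\qquad
\beta_\V(f):=\sup_{\|u\|_\V,\,\|u'\|_\V\le1}|\mu(fuu')| .
\]
Suppose that, for all $s>0$,
\begin{equation}\label{eq:R}
R_sg\in\V\quad\text{and}\quad\|R_sg\|_\V\le K\|g\|_{\V^*},\qquad g\in L^2_0(\mu).
\end{equation}
With $v=K\alpha_\V(f)^2$, $b=K\beta_\V(f)$ and $1/p+1/q=1$, the conclusions of \cite[Theorem 1.3]{Zhu} are that $\E^\mu[\e^{\theta S_t}]\le2\e^{8v\theta^2t}$ for $4b|\theta|\le1$, and that
\[
\P^\nu(|S_t|\ge t\delta)\le4^{1/q}\Big\|\frac{\d\nu}{\d\mu}\Big\|_p
\exp\Big(-\frac{t\delta^2}{q(32v+8b\delta)}\Big).
\]
This exponent is smaller than that of \eqref{eq:model} by a factor $8q$, both as $\delta\to0$ and as $\delta\to\infty$. In addition, \eqref{eq:R} for all $s>0$ forces an iterated Poincar\'e inequality \cite[Remark 1.2]{Zhu}.

We show that the exponent of \eqref{eq:model} is valid for every $\V$, under the following weaker hypothesis.

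\begin{asm}[Resolvent bound at time scale $t$]\label{AS}
For a given $t>0$, there is $K>0$ such that \eqref{eq:R} holds for all $s\ge1/t$.
\end{asm}

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Under Assumption \ref{AS}, let $f$ be bounded and measurable with $\mu(f)=0$, and let $v>0$ and $b\ge0$ satisfy
\[
v\ge K\alpha_\V(f)^2,\qquad b\ge K\beta_\V(f).
\]
Then, for every $\theta\in\R$ with $b|\theta|<1$,
\begin{align}
\E^\mu\big[\e^{\theta S_t}\big]&\le C\,\e^{t\psi(\theta)},\label{eq:moment}\\
\big\|x\mapsto\E^x\big[\e^{\theta S_t}\big]\big\|_2&\le C(1-b|\theta|)^{-7}\,\e^{t\psi(\theta)}.\label{eq:moment2}
\end{align}
For every $\delta>0$,
\begin{equation}\label{eq:tail}
\P^\mu(|S_t|\ge t\delta)\le C\,\e^{-tI(\delta)}\le C\exp\Big(-\frac{t\delta^2}{4v+2b\delta}\Big).
\end{equation}
If $\nu$ has a density in $L^p(\mu)$, where $1<p\le\infty$ and $1/p+1/q=1$, then
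\begin{equation}\label{eq:tail2}
\P^\nu(|S_t|\ge t\delta)\le C\Big\|\frac{\d\nu}{\d\mu}\Big\|_p
\Big(1+\min\Big\{\frac{b\delta}v,\,tI(\delta)\Big\}\Big)^7\e^{-\min\{1,2/q\}\,tI(\delta)} .
\end{equation}
Finally, with $y:=t\psi(\theta)$, we have the explicit bounds
\begin{equation}\label{eq:explicit}
\E^\mu\big[\e^{\theta S_t}\big]\le1+11y(y+2)\e^{y},\qquad
\P^\mu(|S_t|\ge t\delta)\le22\big(1+tI(\delta)\big)^2\e^{-tI(\delta)} .
\end{equation}
\end{thm}

Neither the exponents nor the range of $\theta$ can be improved, even under the stronger hypothesis of \cite{Zhu}.

\begin{prp}\label{prp:sharp}
Consider only those data in Theorem \ref{main} for which \eqref{eq:R} holds for all $s>0$.
\begin{enumerate}
\item[\rm(i)] Fix $v,b>0$. The supremum of $\E^\mu[\e^{\theta S_t}]$ over these data is at least $\e^{t\psi(\theta)}$ if $b|\theta|<1$, and is infinite otherwise. The supremum of $\P^\mu(S_t\ge t\delta)$ is $\e^{-tI(\delta)+o(t)}$ as $t\to\infty$.
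\item[\rm(ii)] The bound \eqref{eq:moment} is false with $C=1$.
\item[\rm(iii)] For no $p$ can the number $\min\{1,2/q\}$ in \eqref{eq:tail2} be replaced by a larger one.
\end{enumerate}
\end{prp}

Thus \eqref{eq:moment} determines the largest possible exponential moment up to an absolute factor, for all $t$, $\theta$, $v$ and $b$. Our proof gives a very large $C$, which is why we include \eqref{eq:explicit}. The seventh power in \eqref{eq:tail2} is bounded in the Gaussian range $b\delta\le v$; we do not know whether it can be removed outside that range.

The difficulty is that a resolvent controls only averages in time of exponential moments. The parameters $v$ and $b$ do not bound $\|f\|_\infty$, so they give no evident control of how fast these moments vary. In \cite{Zhu} the passage to a fixed time uses the Cauchy--Schwarz inequality, which doubles $\theta$. We use instead a reflection that changes the sign of $f$ along part of the path and keeps $|\theta|$ fixed. Sign changes can be controlled because \eqref{eq:R} holds at different values of $s$ with the same space $\V$.

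Section \ref{sec:proof} contains the proof of Theorem \ref{main}. In Section \ref{sec:appl} we show that every process has a canonical space $\V$ for which Assumption \ref{AS} holds with $K=1$, and we discuss some other choices. Proposition \ref{prp:sharp} is proved in Section \ref{sec:sharp}.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Unless otherwise stated, $C$ denotes an absolute constant that may change from line to line, $\E:=\E^\mu$, and $\|\cdot\|$ is the operator norm on $L^2(\mu)$ or on $\C^2$.

We begin by deriving the tail bounds from the moment bounds. The maximizer $\theta_*>0$ of $\theta\delta-\psi(\theta)$ satisfies
\[
1-b\theta_*=(1+b\delta/v)^{-1/2},\qquad \psi(\theta_*)=(1-b\theta_*)I(\delta)\le I(\delta).
\]
Markov's inequality at $\pm\theta_*$ therefore gives \eqref{eq:tail} and the second bound in \eqref{eq:explicit}. Put $\ell:=tI(\delta)$ and $\phi(x):=\P^x(|S_t|\ge t\delta)$. In the same way, \eqref{eq:moment2} gives $\|\phi\|_2\le C(1+b\delta/v)^{7/2}\e^{-\ell}$. For $\theta=\theta_*\ell/(1+\ell)$ we have $1-b\theta\ge(1+\ell)^{-1}$ and, by convexity, $t(\theta\delta-\psi(\theta))\ge\ell-1$. Hence also $\|\phi\|_2\le C(1+\ell)^7\e^{-\ell}$. As $0\le\phi\le1$, we have $\|\phi\|_q\le\|\phi\|_2^{\min\{1,2/q\}}$, and \eqref{eq:tail2} follows by H\"older's inequality.

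We are left with the three moment bounds. For $\sigma,\tau\ge0$ set
\[
D_{\sigma,\tau}:=S_\sigma-(S_{\sigma+\tau}-S_\sigma).
\]
The next lemma takes the place of \cite[Lemma 2.1]{Zhu}. Like that lemma, it relies only on the stationarity of the increments.

\begin{lem}[Reflection]\label{lem:reflect}
For every convex $\Phi:\R\to[0,\infty)$ and all $\sigma,\tau\ge0$,
\[
\E\,\Phi(S_t)\le\tfrac12\E\,\Phi(D_{\sigma+t,\tau})+\tfrac12\E\,\Phi(-D_{\sigma,t+\tau}).
\]
\end{lem}

\begin{proof}
The variable $\frac12(D_{\sigma+t,\tau}-D_{\sigma,t+\tau})=S_{\sigma+t}-S_\sigma$ has the law of $S_t$.
\end{proof}

\subsection{Estimates for the perturbed resolvent}

Let $Qg:=g-\mu(g)$ and $Mg:=Q(fQg)$, and extend $R_s$ by zero on constants. On $L^2_0(\mu)$ define
\[
\|g\|_-:=\sqrt K\,\|g\|_{\V^*},\qquad
\|u\|_+:=\sup_{\|g\|_-\le1}|\<g,u\>|\in[0,\infty].
\]
By the bipolar theorem, $\{\|u\|_+\le1\}$ is the $L^2$-closure of $\{\|u\|_\V\le\sqrt K\}$. Since $u\mapsto\|Mu\|_-$ is continuous on $L^2_0(\mu)$, it follows that
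\begin{equation}\label{eq:M}
\|f\|_-\le\sqrt v,\qquad \|Mu\|_-\le b\|u\|_+\quad\text{whenever }\|u\|_+<\infty.
\end{equation}
Let $s\ge1/t$. Assumption \ref{AS} gives $|\<g,R_sh\>|\le\|g\|_-\|h\|_-$, and dissipativity gives $s\|R_sg\|_2^2\le\<g,R_sg\>$. Both inequalities hold for $R_s^*$ as well. Hence
\begin{equation}\label{eq:basic}
\|R_sg\|_+\le\|g\|_-,\qquad \sqrt s\,\|R_sg\|_2\le\|g\|_-,\qquad \sqrt s\,\|R_sg\|_+\le\|g\|_2,
\end{equation}
and the same holds for $R_s^*$. The third bound is the dual of the second.

For $\theta\in\C$ with $\ep_\theta:=1-b|\theta|>0$, set
\[
R_{s,\theta}:=\sum_{k\ge0}\theta^kR_s(MR_s)^k,\qquad
w_{s,\theta}:=\1+\theta R_{s,\theta}f,\qquad
c(s,\theta):=s-\theta^2\<f,R_{s,\theta}f\>.
\]
Define $R^*_{s,\theta}$ and $w^*_{s,\theta}$ by the same formulas with $R_s^*$ in place of $R_s$. The pairing $\<\cdot,\cdot\>$ is extended bilinearly to complex functions. Applying \eqref{eq:M} and \eqref{eq:basic} term by term, we get
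\begin{equation}\label{eq:bounds}
\|R_{s,\theta}\|\le\frac1{s\ep_\theta},\qquad
\|w_{s,\theta}-\1\|_2^2\le\frac{\psi(\theta)}{s\ep_\theta},\qquad
|c(s,\theta)-s|\le\psi(\theta),
\end{equation}
and likewise for the starred quantities. The operator $R_{s,\theta}$ inverts $s-\L-\theta M$ on $L^2_0(\mu)$.

Following \cite[Section 2.1]{Zhu}, we split the equation $(s-\L-\theta f)(a+u)=h$, with $a$ constant and $u$ centered, into
\begin{equation}\label{eq:split}
u=R_{s,\theta}(h+\theta af),\qquad sa-\theta\<f,u\>=\mu(h).
\end{equation}
If $s>\psi(\theta)$, then $c(s,\theta)\ne0$, and solving this system gives
\begin{equation}\label{eq:N}
N_{s,\theta}h:=(s-\L-\theta f)^{-1}h=R_{s,\theta}h+\frac{\<w^*_{s,\theta},h\>}{c(s,\theta)}\,w_{s,\theta}.
\end{equation}

The operator $\L+\theta f$ generates the Feynman--Kac semigroup $T^\theta_\tau h(x):=\E^x[\e^{\theta S_\tau}h(X_\tau)]$, which preserves nonnegativity when $\theta$ is real. If $[s,\infty)$ lies in the resolvent set of the generator of a positive $C_0$ semigroup on a Banach lattice, then the resolvent at $s$ is the Laplace transform of the semigroup \cite[Lemma VI.1.9 and Theorem VI.1.10]{EN}. So, for real $\theta$ and $s\ge1/t$ with $s>\psi(\theta)$,
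\begin{equation}\label{eq:Laplace}
N_{s,\theta}h=\int_0^\infty\e^{-s\tau}T^\theta_\tau h\,\d\tau,\qquad
\|N_{s,\theta}\|\le\frac{2}{\ep_\theta\,(s-\psi(\theta))},
\end{equation}
where the norm bound comes from \eqref{eq:bounds} and \eqref{eq:N}.

\subsection{Observables with alternating sign}

For $\boldsymbol\tau=(\tau_0,\dots,\tau_n)\in\R_+^{n+1}$, put $|\boldsymbol\tau|:=\sum_i\tau_i$. Let $\Delta_0,\dots,\Delta_n$ be the increments of $S$ over the consecutive intervals of lengths $\tau_0,\dots,\tau_n$ starting at $0$, and put $D_{\boldsymbol\tau}:=\sum_i(-1)^i\Delta_i$. For $n=1$ this agrees with the earlier notation. Let
\[
J:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\Sigma:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\Pi_\pm:=\frac{1\pm J}2 .
\]
We shall estimate the $2\times2$ matrix
\[
\sF(z,\lambda,\theta):=\sum_{n\ge0}\lambda^n\int_{\R_+^{n+1}}\e^{-z|\boldsymbol\tau|}\,
\E\big[\e^{\theta D_{\boldsymbol\tau}\Sigma}\big]J^n\,\d\boldsymbol\tau .
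\]
For real $z,\lambda$ with $z-|\lambda|\ge1/t$, the inverse of $z-\lambda J-\L$ on $L^2_0(\mu)\otimes\C^2$ is $\mathbf R:=R_{z-\lambda}\Pi_++R_{z+\lambda}\Pi_-$. For such $z,\lambda$ and for $b|\theta|<1$, set
\[
\sH(z,\lambda,\theta):=z-\lambda J-\sum_{k\ge0}\theta^{k+2}\,\Sigma\,\<f,\mathbf R(M\Sigma\mathbf R)^kf\>\,\Sigma ,
\]
where the pairing is taken entry by entry. Because $\Sigma\Pi_\pm=\Pi_\mp\Sigma$, only the two products in which $R_{z-\lambda}$ and $R_{z+\lambda}$ alternate contribute to the $k$th pairing. That pairing therefore equals $(a_+\Pi_++a_-\Pi_-)\Sigma^k$, where $|a_\pm|\le vb^k$ by \eqref{eq:M} and \eqref{eq:basic}. Thus
\begin{equation}\label{eq:H}
\|\sH(z,\lambda,\theta)-(z-\lambda J)\|\le\psi(\theta),\qquad
\sH(z,0,\theta)=\operatorname{diag}\big(c(z,\theta),c(z,-\theta)\big).
\end{equation}

\begin{lem}\label{lem:flip}
Let $z,\lambda,\theta\in\C$ and $s:=\Re z-|\lambda|$. Suppose that $b|\theta|<1$, $s\ge1/t$ and $s>\psi(\theta)$. Then
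\begin{equation}\label{eq:cosh}
\sum_{n\ge0}|\lambda|^n\int_{\R_+^{n+1}}\e^{-|\boldsymbol\tau|\Re z}\,
\E\big[\cosh(|\theta|D_{\boldsymbol\tau})-1\big]\,\d\boldsymbol\tau
\le\frac{\psi(\theta)}{s(s-\psi(\theta))}.
\end{equation}
The series $\sF$ converges absolutely, and $\|\sF-(z-\lambda J)^{-1}\|$ is at most twice the right side of \eqref{eq:cosh}. If $z$ and $\lambda$ are real, then $\sF=\sH^{-1}$.
\end{lem}

\begin{proof}
First let $z,\lambda,\theta$ be real, with $|\theta|\|f\|_\infty<s$. The operator $\mathbf N:=(z-\L-\theta f\Sigma)^{-1}$ on $L^2(\mu)\otimes\C^2$ has norm at most $(z-|\theta|\|f\|_\infty)^{-1}$, so
\[
(z-\lambda J-\L-\theta f\Sigma)^{-1}=\sum_{n\ge0}\lambda^n(\mathbf NJ)^n\mathbf N .
\]
Compress both sides to the constant functions. The splitting \eqref{eq:split}, now with $a\in\C^2$, shows that the left side becomes $\sH^{-1}$. The right side becomes $\sF$, by the Markov property and the identity
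\[
\e^{\theta\Delta_0\Sigma}J\e^{\theta\Delta_1\Sigma}J\cdots J\e^{\theta\Delta_n\Sigma}=\e^{\theta D_{\boldsymbol\tau}\Sigma}J^n .
\]
Hence $\sF=\sH^{-1}$ for small real $\theta$.

Now let $z$ be real, $\lambda\ge0$ and $\xi:=(1,1)^{\mathsf T}/\sqrt2$. By Tonelli's theorem,
\[
\xi^{\mathsf T}\sF\xi=\sum_{n\ge0}\lambda^n\int_{\R_+^{n+1}}\e^{-z|\boldsymbol\tau|}\,\E\cosh(\theta D_{\boldsymbol\tau})\,\d\boldsymbol\tau
\]
is a power series in $\theta$ with nonnegative coefficients and constant term $1/s$. It is the Taylor series of $\xi^{\mathsf T}\sH^{-1}\xi$. By \eqref{eq:H}, this function is holomorphic in the disc $\{\psi(\theta)<s\}$ and has modulus at most $1/(s-\psi(\theta))$. The series therefore converges in that disc and obeys the same bound. This proves \eqref{eq:cosh}, which depends only on $\Re z$, $|\lambda|$ and $|\theta|$.

Since $\E D_{\boldsymbol\tau}=0$, we have $|\E\e^{\pm\theta D_{\boldsymbol\tau}}-1|\le2\E[\cosh(|\theta|D_{\boldsymbol\tau})-1]$ for complex $\theta$. This gives the absolute convergence and the bound on $\sF-(z-\lambda J)^{-1}$. It also shows that $\sF$ is holomorphic in each variable in the interior of the region considered. The equality $\sF=\sH^{-1}$ then extends to the whole disc.
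\end{proof}

We can now prove the first bound in \eqref{eq:explicit}. Take $s=\psi(\theta)+1/t$, $\lambda=1/(2t)$ and $z=s+\lambda$. Apply Lemma \ref{lem:reflect} to $\Phi(x)=\e^{\theta x}-1-\theta x$, and integrate against $z^2\e^{-z(\sigma+\tau)}\d\sigma\,\d\tau$. After shifting one variable by $t$ in each term, we obtain
\[
\E\e^{\theta S_t}-1\le z^2\e^{zt}\int_0^\infty\!\!\int_0^\infty\e^{-z(\sigma+\tau)}\,\E\big[\cosh(\theta D_{\sigma,\tau})-1\big]\,\d\sigma\,\d\tau .
\]
By the term $n=1$ of \eqref{eq:cosh}, the right side is at most
\[
\frac{z^2\e^{zt}\,\psi(\theta)}{\lambda s(s-\psi(\theta))}
=2\e^{3/2}\,\frac{y(y+3/2)^2}{y+1}\,\e^y\le11y(y+2)\e^y .
\]

\subsection{From resolvent estimates to an absolute prefactor}

In proving \eqref{eq:moment} and \eqref{eq:moment2} we may take $\theta\ne0$. By increasing $v$, at the cost of a factor $\e^2$, we may also suppose that $t\psi(\theta)\ge2$. Replace $X_\tau$ by $X_{\tau/\psi(\theta)}$ and $f$ by $\theta f/\psi(\theta)$. This turns $(t,K,v,b)$ into $(t\psi(\theta),K\psi(\theta),1-b|\theta|,b|\theta|)$. In this subsection and the next, it is therefore enough to treat the parameter value $1$, under the normalization
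\begin{equation}\label{eq:normal}
t\ge2,\qquad v=1-b=:\ep\in(0,1],\qquad\psi(1)=1 .
\end{equation}
The preceding estimates are then available for all $s\ge1/2$. We use $\theta$ again as a free complex variable. From $b\le\e^{-\ep}$, and from $\psi(\theta)\le\ep|\theta|/(1-|\theta|)$ for $|\theta|<1$, we get
\begin{equation}\label{eq:discs}
\ep_\theta\ge\ep/3\ \text{ and }\ \psi(\theta)\le9\quad\text{if }|\theta|\le\e^{\ep/2};\qquad
\psi(\theta)\le1/50\quad\text{if }|\theta|\le\e^{-50\ep}.
\end{equation}

We need two facts from complex analysis. The first is a quantitative case of S.~N.~Bernstein's theorem on separately analytic functions; see \cite{JP}. What matters is that its constants do not depend on $\ep$.

\begin{lem}\label{lem:cross}
There is an absolute constant $\rho\in(0,1/8)$ with the following property. Let $W(z,\lambda,\theta)$ be defined for real $z,\lambda$ with $|z-1|,|\lambda|\le1/8$ and complex $\theta$ with $|\theta|\le\e^{\ep/2}$. Suppose that $W$ is continuous, holomorphic in $\theta$, and bounded by $B$. Suppose also that, whenever $|\theta|=\e^{-50\ep}$, the function $W(\cdot,\cdot,\theta)$ extends holomorphically to $\{|z-1|,|\lambda|<1/4\}$ with the same bound. Then $W(\cdot,\cdot,1)$ extends holomorphically to $\{|z-1|,|\lambda|<\rho\}$ and is bounded there by $CB$.
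\end{lem}

\begin{proof}
Let $a_{jk}(\theta)$, $j,k\in\mathbb Z$, be the Fourier coefficients of
\[
(x_1,x_2)\mapsto W\big(1+\tfrac18\cos x_1,\tfrac18\cos x_2,\theta\big).
\]
They are holomorphic in $\theta$ and bounded by $B$. If $|\theta|=\e^{-50\ep}$, we may shift the contours to $\operatorname{Im}x_i=\pm1$, because $\cosh1<2$. This gives $|a_{jk}(\theta)|\le B\e^{-|j|-|k|}$. By Hadamard's three circles theorem,
\[
|a_{jk}(1)|\le B\e^{-(|j|+|k|)/101}.
\]
So the Fourier series at $\theta=1$ is holomorphic and bounded by $CB$ for $|\operatorname{Im}x_i|<1/200$. It remains to compose it with the local inverse of the cosine at $\pi/2$.
\end{proof}

The second fact is a Tauberian estimate. Its proof adapts the argument of LeVeque and Trefethen \cite{LT} for the Kreiss matrix theorem.

\begin{lem}\label{lem:tauber}
Let $\varphi\ge0$ be measurable on $\R_+$, and let $\sn,\sd$ be holomorphic and bounded by $B$ on $\{|z-1|<\rho\}$. Suppose that, for $1<s<1+\rho$,
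\[
\sd(s)\ge\frac{s-1}B,\qquad\int_0^\infty\e^{-s\tau}\varphi(\tau)\,\d\tau=\frac{\sn(s)}{\sd(s)} .
\]
Then $\int_u^{u+2}\varphi(\tau)\,\d\tau\le C_B\,\e^u$ for all $u\ge0$, where $C_B$ depends only on $B$.
\end{lem}

\begin{proof}
On the right half of the disc, $g:=\sn/\sd$ is the Laplace transform of $\varphi$. Hence $|g(z)|\le g(\Re z)\le B^2/(\Re z-1)$ there.

The holomorphic functions $\sd$ with $|\sd|\le B$ and $|\sd(1+\rho/2)|\ge\rho/(2B)$ form a compact family, by Montel's theorem. Each of them has no zero on some circle with center $1$ and radius in $(\rho/2,3\rho/4)$. By Rouch\'e's theorem and a finite covering, the circle can be chosen so that $|\sd|\ge1/C_B$ on it and so that it encloses at most $C_B$ zeros of $\sd$. Let $g_0$ be the sum of the principal parts of $g$ inside this circle. Then $g-g_0$ is the Cauchy integral of $g$ over the circle, so $g-g_0$ and its derivative are bounded by $C_B$ on $\{|z-1|\le\rho/4\}$.

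Put $a:=\rho/8$. For $u\le1/a$, the claim follows from the bound on $g(1+\rho/2)$. For $u>1/a$, consider the segment $z_x:=1+1/u+\i x$, $|x|\le a$, on which $|g|+|g_0|\le C_Bu$. The real and imaginary parts of $g_0(z_x)$ are rational functions of $x$ of degree at most $C_B$, so they have at most $C_B$ intervals of monotonicity. Thus $x\mapsto g(z_x)$ has total variation at most $C_Bu$.

The Fej\'er kernel $k(\tau):=\int_{-a}^a(a-|x|)\e^{-\i x\tau}\,\d x$ is nonnegative, and is at least $a^2/2$ on $[0,2]$. By Fubini's theorem and one integration by parts,
\[
\int_0^\infty k(\tau-u)\,\e^{-(1+1/u)\tau}\varphi(\tau)\,\d\tau
=\int_{-a}^a\e^{\i xu}(a-|x|)\,g(z_x)\,\d x\le C_B .
\]
Since $(1+1/u)\tau\le u+4$ for $\tau\le u+2$, the claim follows.
\end{proof}

Lemma \ref{lem:cross} applies to the entries of $\sH$. Indeed, \eqref{eq:H} and \eqref{eq:discs} give $\|\sH\|\le11$ for real $z,\lambda$ in the required range. If $|\theta|=\e^{-50\ep}$ and $z,\lambda$ are complex with $|z-1|,|\lambda|<1/4$, then Lemma \ref{lem:flip} gives $\|\sF-(z-\lambda J)^{-1}\|\le1/6$. As $\|z-\lambda J\|\le3/2$, the matrix $\sF^{-1}$ exists, has norm at most $2$, and extends $\sH$. We conclude that
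\begin{equation}\label{eq:Hext}
\sH(\cdot,\cdot,1)\ \text{ extends holomorphically to }\{|z-1|,|\lambda|<\rho\},\ \text{ with }\|\sH\|\le C .
\end{equation}

\begin{proof}[Proof of \eqref{eq:moment}]
Let $\kappa:=0$ if $b>1/2$ and $\kappa:=1$ if $b\le1/2$. Put
\[
\varphi(\tau):=\int_0^\tau\e^{-\kappa\sigma}\,\E\big[\e^{D_{\tau-\sigma,\sigma}}+\e^{-D_{\sigma,\tau-\sigma}}\big]\,\d\sigma,
\qquad \sd(s):=c(s,1)\,c(s+\kappa,-1).
\]
Integrating Lemma \ref{lem:reflect} over $[0,1]^2$, with $\Phi=\exp$, gives $\E\e^{S_t}\le\frac\e2\int_t^{t+2}\varphi(\tau)\,\d\tau$. It thus suffices to verify the hypotheses of Lemma \ref{lem:tauber} with an absolute constant $B$.

Suppose first that $b>1/2$, and let $1<s<1+\rho$. The Laplace transform of $\varphi$ at $s$ is the sum of the off-diagonal entries of $\partial_\lambda\sF(s,0,1)$. Since $\partial_\lambda\sF=-\sH^{-1}(\partial_\lambda\sH)\sH^{-1}$ and $\sH(s,0,1)$ is diagonal, this sum equals $\sn(s)/\sd(s)$, where
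\[
\sn(s):=-\partial_\lambda(\sH_{12}+\sH_{21})(s,0,1).
\]
By \eqref{eq:Hext} and Cauchy's estimate, $\sn$ and $\sd$ have holomorphic extensions bounded by $C$. Both factors of $\sd(s)$ are at least $s-1$. In their sum the odd powers of $M$ cancel, so
\[
c(s,1)+c(s,-1)\ge2s-\frac{2\ep}{1-b^2}=2s-\frac2{1+b}\ge\frac23 .
\]
Hence $\sd(s)\ge(s-1)/3$.

Suppose now that $b\le1/2$. Then $c(s+1,-1)\ge1$, so $\sd(s)\ge s-1$. By the Markov property, \eqref{eq:Laplace} and \eqref{eq:N}, the Laplace transform of $\varphi$ is
\[
\<\1,N_{s,1}N_{s+1,-1}\1\>+\<\1,N_{s+1,-1}N_{s,1}\1\>
=\frac{\<w^*_{s,1},w_{s+1,-1}\>+\<w^*_{s+1,-1},w_{s,1}\>}{\sd(s)} .
\]
For $r\in\{1,2\}$ and $\theta=\pm1$, the bounds \eqref{eq:bounds} give $\|R_{r,\theta}\|\le2$ and $\|w_{r,\theta}\|_2,\|w^*_{r,\theta}\|_2\le2$. The resolvent identity yields
\[
w_{r+\zeta,\theta}=(1+\zeta R_{r,\theta})^{-1}w_{r,\theta},\qquad
c(r+\zeta,\theta)=c(r,\theta)+\zeta\<w^*_{r,\theta},w_{r+\zeta,\theta}\>,
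\]
and the analogous formula for $w^*$. These formulas extend the numerator and the denominator holomorphically to $|\zeta|<1/4$, with absolute bounds.
\end{proof}

\subsection{Exponential moments in $L^2(\mu)$}

We keep the normalization \eqref{eq:normal}, and write $G:=\L+f$, $T_\tau:=T^1_\tau$ and $N_s:=N_{s,1}$. To prove \eqref{eq:moment2}, we must show that $\|T_t\1\|_2\le C\ep^{-7}\e^t$. We start with local time averages of the semigroup.

\begin{lem}\label{lem:average}
For all $u\ge0$, we have $\big\|\int_u^{u+2}T_\tau\,\d\tau\big\|\le C\ep^{-1}\e^u$.
\end{lem}

\begin{proof}
By positivity, it suffices to test the operator on unit vectors $h,h'\ge0$. Put
\[
W(z,\theta):=c(z,\theta)\<h,R_{z,\theta}h'\>+\<h,w_{z,\theta}\>\<w^*_{z,\theta},h'\>.
\]
By \eqref{eq:bounds} and \eqref{eq:discs}, $|W|\le C/\ep$ for real $z$ with $|z-1|\le1/8$ and for $|\theta|\le\e^{\ep/2}$. For $|\theta|\le\e^{-50\ep}$ we have
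\[
W(z,\theta)=c(z,\theta)\int_0^\infty\e^{-z\tau}\<h,T^\theta_\tau h'\>\,\d\tau .
\]
For real $\theta$ this follows from \eqref{eq:N} and \eqref{eq:Laplace}. It extends to complex $\theta$ by analyticity, since $|T^\theta_\tau h'|\le T^{\Re\theta}_\tau h'$. For complex $z$ with $|z-1|<1/4$, the integral is holomorphic and bounded by $\|N_{3/4,\Re\theta}\|\le C/\ep$. On the same disc, $c(z,\theta)$ extends as an entry of $\sF(z,0,\theta)^{-1}$ and is bounded by $2$.

By Lemma \ref{lem:cross}, $\sn:=\ep W(\cdot,1)$ extends to $\{|z-1|<\rho\}$ with an absolute bound. So does $\sd:=c(\cdot,1)$, by \eqref{eq:Hext}, and $\sd(s)\ge s-1$. Now apply Lemma \ref{lem:tauber} to $\varphi(\tau)=\ep\<h,T_\tau h'\>$.
\end{proof}

Let $r_j:=2^{j+1}$ and $A_j:=r_jN_{r_j}$ for $j\ge0$. By \eqref{eq:Laplace}, $\|A_j\|\le4/\ep$. The operator $G-2$ need not be dissipative. The next lemma provides a substitute for nonnegative functions, with a loss that is polylogarithmic in $r_j$.

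\begin{lem}\label{lem:energy}
For every nonnegative $g\in L^2(\mu)$ and every $j\ge0$,
\[
\|N_2g\|_2^2+\|N_2^*g\|_2^2\le C\ep^{-3}(j+1)^4\big(\<g,N_2g\>+r_j^{-1}\|g\|_2^2\big).
\]
\end{lem}

\begin{proof}
For $\theta\in\{0,1\}$ put $a_\theta:=(\<g,N_{2,\theta}g\>+r_j^{-1}\|g\|_2^2)^{1/2}$. For $r\ge2$, the dissipativity of $\L$ and the sign of $g$ give
\[
r\|N_{r,0}g\|_2^2\le\<g,N_{r,0}g\>\le\<g,N_{2,0}g\>\le a_0^2 .
\]
Hence $\sqrt r\,\|R_rg\|_2\le a_0$ and $|\mu(g)|\le\sqrt2\,a_0$. By the resolvent identity,
\[
R_2g=R_{r_j}g+\sum_{i=0}^{j-1}r_iR_{r_{i+1}}R_{r_i}g .
\]
By the last bound in \eqref{eq:basic}, each term on the right has $\|\cdot\|_+$-norm at most $a_0$. So $\|R_2g\|_+\le a:=(j+1)a_0$, and in the same way $\|R_2^*g\|_+\le a$.

Let $\theta=\pm1$. Summing the series for $R_{2,\theta}$ gives $\|R_{2,\theta}g\|_+\le a/\ep$. Using $R_{2,\theta}=R_2+\theta R_2MR_{2,\theta}$ and $\|f\|_-\le\sqrt\ep$, we deduce that
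\[
\|R_{2,\theta}g\|_2\le\frac{Ca}\ep,\qquad
|\<g,R_{2,\theta}g\>|\le\frac{Ca^2}\ep,\qquad
|\<w^*_{2,\theta},g\>|\le\frac{Ca}{\sqrt\ep}.
\]
The same bounds hold with starred and unstarred quantities exchanged. Moreover, $c(2,\theta)\ge1$ and $\|w_{2,\theta}\|_2,\|w^*_{2,\theta}\|_2\le C/\sqrt\ep$. So \eqref{eq:N} yields
\begin{equation}\label{eq:energy}
\|N_2g\|_2+\|N_2^*g\|_2\le Ca/\ep,\qquad\<g,N_{2,-1}g\>\le Ca^2/\ep .
\end{equation}

It remains to compare $a_0$ with $a_1$. We have
\[
\<g,N_{2,\theta}g\>=\int_0^\infty\e^{-2\tau}\,\E\big[g(X_0)g(X_\tau)\e^{\theta S_\tau}\big]\,\d\tau,
\]
so the Cauchy--Schwarz inequality gives $\<g,N_{2,0}g\>^2\le\<g,N_{2,1}g\>\<g,N_{2,-1}g\>$. Therefore $a_0^2\le C\ep^{-1/2}a_1a+a_1a_0$, which implies $a_0\le C\ep^{-1/2}(j+1)a_1$. Inserting this in the first bound of \eqref{eq:energy} proves the lemma.
\end{proof}

For a continuous $m:[0,1]\to L^2(\mu)$, define the square function
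\[
[m]:=\Big(\int_0^1m(\tau)^2\,\d\tau\Big)^{1/2}\in L^2(\mu).
\]
It is the supremum of $\int_0^1a(\tau)m(\tau)\,\d\tau$ over a countable dense set of unit vectors $a\in L^2([0,1])$. Hence $[Tm]\le T[m]$ for every positive operator $T$. The use of this inequality to estimate convolutions with a positive semigroup goes back to Weis \cite{Weis}; see \cite{Arnold} for recent growth bounds of this kind. We combine it with a form of Kato's inequality and with Lemma \ref{lem:energy}.

\begin{lem}\label{lem:square}
For all $h\in L^2(\mu)$ and $j\ge0$,
\[
\int_0^1\big(\|T_\tau A_jh\|_2^2+\|T_\tau^*A_j^*h\|_2^2\big)\,\d\tau\le C\ep^{-5}(j+1)^4\|h\|_2^2 .
\]
\end{lem}

\begin{proof}
Put $U_\tau:=\e^{-2\tau}T_\tau$. Let $k:[0,1]\to L^2(\mu)$ be continuous with $\|[k]\|_2\le1$, and set
\[
m(\tau):=\int_0^\tau U_\sigma A_jk(\tau-\sigma)\,\d\sigma .
\]
We show that $\|m(1)\|_2^2\le C\ep^{-5}(j+1)^4$. By duality, this bounds the starred term. The other term is treated by exchanging all operators with their adjoints, which leaves Lemma \ref{lem:energy} unchanged.

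Since $A_jk$ is continuous in the graph norm of $G$, the function $m$ is a classical solution of $m'+(2-G)m=A_jk$ with $m(0)=0$. By Minkowski's inequality,
\[
[(2-G)m]\le\int_0^1U_\sigma[(2-G)A_jk]\,\d\sigma\le N_2[(2-G)A_jk].
\]
The operator $(2-G)A_j=r_j-(r_j-2)A_j$ has norm at most $5r_j/\ep$. Thus
\begin{equation}\label{eq:mprime}
\|[m']\|_2\le Cr_j\ep^{-2}.
\end{equation}

Let $Z:=[m]$ and $r:=r_j^2=r_{2j+1}$. Define $g:=\min\{m(1)^2/(2Z),\,rZ\}$ on $\{Z>0\}$ and $g:=0$ elsewhere. We claim that
\begin{equation}\label{eq:Kato}
Z+N_2g\le N_2[A_jk].
\end{equation}
Indeed, for $\sigma>0$ we have $\int_0^1m\,U_\sigma m\,\d\tau\le Z\,[U_\sigma m]\le Z\,U_\sigma Z$. Hence
\[
\frac{Z-U_\sigma Z}\sigma\le\frac{1_{\{Z>0\}}}Z\int_0^1m\,\frac{m-U_\sigma m}\sigma\,\d\tau .
\]
As $\sigma\downarrow0$, the quotient $(m-U_\sigma m)/\sigma$ tends to $(2-G)m=A_jk-m'$ in $L^2([0,1]\times E)$. By the Cauchy--Schwarz inequality in $\tau$, the right side above then tends in $L^2(\mu)$ to
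\[
\frac{1_{\{Z>0\}}}Z\Big(\int_0^1m\,A_jk\,\d\tau-\frac{m(1)^2}2\Big)\le[A_jk]-g .
\]
Apply the positive operator $N_2$, and note that $N_2(Z-U_\sigma Z)/\sigma=\sigma^{-1}\int_0^\sigma U_\tau Z\,\d\tau$ tends to $Z$. This proves \eqref{eq:Kato}.

Set $P:=\<g,Z\>+\<g,N_2g\>$. Since $0\le g\le rZ$, we have $r^{-1}\|g\|_2^2\le\<g,Z\>$. Pair \eqref{eq:Kato} with $g$, and use Lemma \ref{lem:energy} with $2j+1$ in place of $j$. This gives
\[
P\le\|N_2^*g\|_2\,\|[A_jk]\|_2\le C\ep^{-5/2}(j+1)^2\sqrt P,
\]
so $\<g,Z\>\le P\le C\ep^{-5}(j+1)^4$. Finally,
\[
m(1)^2\le2gZ+\frac{[m']^2}{2r}.
\]
This is clear where $g=m(1)^2/(2Z)$. Where $g=rZ$, it follows from $m(1)^2\le2Z[m']$. Integrating against $\mu$ and using \eqref{eq:mprime} completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:moment2}]
Let $h,h'$ be unit vectors, and put $k(\sigma):=T_\sigma^*A_i^*h$ and $\tilde k(\sigma):=T_\sigma A_jh'$. Since $t\ge2$,
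\[
\<h,T_tA_iA_jh'\>=\int_0^1\!\!\int_0^1\<k(\sigma),T_{t-\sigma-\sigma'}\tilde k(\sigma')\>\,\d\sigma\,\d\sigma' .
\]
For fixed $\tau=t-\sigma-\sigma'$, the Cauchy--Schwarz inequality bounds the modulus of the integral in $\sigma$ by $\<[k],[T_\tau\tilde k]\>\le\<[k],T_\tau[\tilde k]\>$. Integrating over $\tau\in[t-2,t]$ and applying Lemmas \ref{lem:average} and \ref{lem:square}, we get
\begin{equation}\label{eq:TAA}
\|T_tA_iA_j\|\le C\ep^{-6}(i+1)^2(j+1)^2\e^t .
\end{equation}
Now $rN_r\1=\1+N_rf$, so the resolvent identity gives $(A_{j+1}-A_j)\1=-A_jN_{r_{j+1}}f$. As $A_j$ converges strongly to the identity,
\[
\1=A_0^2\1-\sum_{j\ge0}(A_{j+1}+A_j)A_jN_{r_{j+1}}f\qquad\text{in }L^2(\mu).
\]
For $r\ge2$, formulas \eqref{eq:N} and \eqref{eq:bounds} give
\[
\|N_rf\|_2=\Big\|\frac{r\,w_{r,1}}{c(r,1)}-\1\Big\|_2\le\frac1{r-1}+\frac2{\sqrt{r\ep}}\le\frac4{\sqrt{r\ep}} .
\]
Together with \eqref{eq:TAA}, this yields
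\[
\|T_t\1\|_2\le C\ep^{-13/2}\e^t\sum_{j\ge0}(j+1)^42^{-j/2}\le C\ep^{-7}\e^t .
\]
This finishes the proof of Theorem \ref{main}.
\end{proof}

\subsection{Unbounded observables}\label{sec:unbounded}

The approximation argument of \cite[Lemma 2.3]{Zhu} carries over. Let $f$ be the limit in $L^1(\mu)$ of bounded centered functions $f_n$ such that
\[
\limsup_n K\alpha_\V(f_n)^2\le v,\qquad\limsup_n K\beta_\V(f_n)\le b .
\]
Along a subsequence, $\int_0^tf_n(X_r)\,\d r$ converges to $S_t$ almost surely under $\P^\mu$. For small $\eta>0$ and large $n$, apply the moment bounds to $f_n$ with parameters $v+\eta$ and $b+\eta$. Fatou's lemma, followed by $\eta\downarrow0$, gives the three moment bounds for $f$. All assertions of Theorem \ref{main} therefore hold for $f$.

\section{Bernstein-type inequalities without a gap}\label{sec:appl}

Every process admits a space $\V$ adapted to Assumption \ref{AS}. For $t>0$ and $g,u\in L^2_0(\mu)$, define
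\[
\|g\|_{(t)}^2:=\max\Big\{\int_{1/t}^\infty\|R_sg\|_2^2\,\d s,\ \int_{1/t}^\infty\|R_s^*g\|_2^2\,\d s\Big\},\qquad
\|u\|_{\V_t}:=\sup_{\|g\|_{(t)}\le1}|\<g,u\>|,
\]
and let $\V_t$ be the set of $u$ with $\|u\|_{\V_t}<\infty$.

\begin{cor}
For every process as in Section 1 and every $t>0$, Assumption \ref{AS} holds with $\V=\V_t$ and $K=1$. Hence Theorem \ref{main} applies to each bounded centered $f\ne0$, with $v=\|f\|_{(t)}^2$ and $b=\beta_{\V_t}(f)$.
\end{cor}

\begin{proof}
Since $\|g\|_{(t)}\le\sqrt t\,\|g\|_2$, the space $\V_t$ is the dual of $(L^2_0(\mu),\|\cdot\|_{(t)})$. It is thus a Banach space continuously embedded in $L^2_0(\mu)$, and $\|g\|_{\V_t^*}=\|g\|_{(t)}$ by the Hahn--Banach theorem. For $s\ge1/t$, the identity $R_s=\int_s^\infty R_r^2\,\d r$ gives
\[
|\<g,R_sh\>|\le\int_s^\infty\|R_r^*g\|_2\|R_rh\|_2\,\d r\le\|g\|_{(t)}\|h\|_{(t)} .
\]
This is \eqref{eq:R} with $K=1$. In particular, $\V_t$ contains the range of $R_s$, so it is dense.
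\end{proof}

For a reversible process, the spectral theorem gives
\[
\|f\|_{(t)}^2=\<f,R_{1/t}f\>,\qquad\|u\|_{\V_t}^2=\|(-\L)^{1/2}u\|_2^2+t^{-1}\|u\|_2^2 .
\]
Thus $2v$ is at most the asymptotic variance, and the optimal Gaussian coefficient of \cite{L01,GGW} is recovered.

Other choices of $\V$ can be more convenient. If $\L$ is normal, let $A:=|t^{-1}-\L|$ on $L^2_0(\mu)$, and let $\V$ be the domain of $A^{1/2}$ with the norm $\|A^{1/2}u\|_2$. For $s\ge1/t$ and $\Re\zeta\le0$ we have $|s-\zeta|\ge|t^{-1}-\zeta|$, so Assumption \ref{AS} holds with $K=1$. One may then take
\[
v=\|A^{-1/2}f\|_2^2,\qquad b=\sup_{\|A^{1/2}u\|_2\le1}|\mu(fu^2)| .
\]
This extends \cite[Proposition 4.4]{Zhu} to normal generators whose spectrum accumulates at zero.

The spaces considered in \cite{Zhu} are admissible for all $t$. Under the iterated Poincar\'e inequality one may use $\V=L^2_0(\mu)$ and $K=1/\eta$, because $\|(s-\L)u\|_2\ge\|\L u\|_2$ by dissipativity. For the non-mixing diffusion $\L=\partial_x+\partial_y^2$ on the two-dimensional torus, it is shown in \cite[Section 4]{Zhu} that the norm $\||\L|^{1/2}u\|_2$ satisfies \eqref{eq:R} with $K=1$ and dominates a multiple of $\|u\|_6$. By Section \ref{sec:unbounded}, Theorem \ref{main} then holds for all centered nonzero $f\in L^{3/2}(\mu)$, with $v=\||\L|^{-1/2}f\|_2^2$ and $b=C\|f\|_{3/2}$.

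\section{Three examples and the proof of Proposition \ref{prp:sharp}}\label{sec:sharp}

\begin{proof}[Proof of (i)]
Let $\gamma>v/b^2$, $E=\{0,1\}$ and $m:=\mu(\{1\})=v/(b^2\gamma)$. Put
\[
\L u=\gamma(\mu(u)-u),\qquad f=b\gamma(1_{\{1\}}-m).
\]
Then \eqref{eq:R} holds for all $s>0$ with $\V=L^2_0(\mu)$ and $K=1/\gamma$. Moreover, $K\alpha_\V(f)^2=v(1-m)\le v$ and $K\beta_\V(f)\le K\|f\|_\infty\le b$.

The chain leaves $0$ at rate $v/b^2$ and leaves $1$ at rate $\gamma(1-m)$. As $\gamma\to\infty$, the variable $S_t$ therefore converges in law to $Y_t-tv/b$, where $Y$ is a compound Poisson process of rate $v/b^2$ with exponential jumps of mean $b$. The exponential moment of this limit equals $\e^{t\psi(\theta)}$ for $0\le\theta<1/b$, and is infinite for $\theta\ge1/b$. Fatou's lemma gives the first assertion for $\theta\ge0$; for $\theta<0$, replace $f$ by $-f$. By the portmanteau theorem and Cram\'er's theorem,
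\[
\liminf_{\gamma\to\infty}\P^\mu(S_t\ge t\delta)\ge\P(Y_t-tv/b>t\delta)=\e^{-tI(\delta)+o(t)} .
\]
The matching upper bound is \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $X_t=X_0+t$ on $\R/2\pi\mathbb Z$, with $\mu$ uniform, and let $f=\sqrt2\cos$. Write $g^\perp:=g-\<g,f\>f$, and equip $\V=L^2_0(\mu)$ with the norm $\max\{|\<u,f\>|,\frac12\|u^\perp\|_2\}$. Then $\|g\|_{\V^*}=|\<g,f\>|+2\|g^\perp\|_2$. For all $s>0$ we have $\|R_s\|\le1$ and $\<f,R_sf\>=s/(1+s^2)\le1/2$. It follows that
\[
|\<g,R_sh\>|\le\tfrac12\|g\|_{\V^*}\|h\|_{\V^*},
\]
so we may take $K=v=1/2$. If \eqref{eq:moment} held with $C=1$, expanding at $\theta=0$ would give $\E S_t^2\le2vt=t$. But $\E S_t^2=2(1-\cos t)$, which equals $4$ at $t=\pi$.
\end{proof}

\begin{proof}[Proof of (iii)]
Suppose that \eqref{eq:tail2} holds with a number $\kappa$ in place of $\min\{1,2/q\}$. By (i), $\kappa\le1$.

To see that $\kappa\le2/q$, fix $m\in(0,1)$ and consider the following process on $[0,\infty)$. It waits at $0$ for an exponential time of rate $m/(1-m)$, jumps to a point with law $\e^{-x}\d x$, and returns to $0$ at unit speed. The measure $\mu=(1-m)\delta_0+m\e^{-x}\d x$ is invariant. Functions $u$ in the domain of $\L$ are locally absolutely continuous on $[0,\infty)$, and $\L u=-u'$ on $(0,\infty)$. Since $\mu(\L u)=0$, integration by parts gives
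\[
\<-\L u,u\>=m\int_0^\infty u'(x)\big(u(x)-u(0)\big)\e^{-x}\,\d x
=\tfrac12\|u-u(0)\|_2^2\ge\tfrac12\|u-\mu(u)\|_2^2 .
\]
So \eqref{eq:R} holds for all $s>0$ with $\V=L^2_0(\mu)$ and $K=2$. For $f=1_{(0,\infty)}-m$, we may take $v=2m$ and $b=2$.

Let $\nu$ be $\mu$ conditioned on $[t,\infty)$. Then $\|\d\nu/\d\mu\|_p=(\e^t/m)^{1/q}$, and $S_t=(1-m)t$ almost surely under $\P^\nu$. Taking $\delta=1-m$ and letting $t\to\infty$, we find that $\kappa I(1-m)\le1/q$. As $m\downarrow0$, we have $I(1-m)\to1/2$. Hence $\kappa\le2/q$.
\end{proof}

\end{document}
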